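\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Comparing the distance graphs without choice\footnote{2020 AMS subject classification 03E25, 03E35, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma(d,a)$ be the graph on $\R^d$ whose edges are the pairs with distance in a countable set $a$. For all $d\geq 1$ and $e\geq 2$, we determine when ZF+DC derives a countable coloring of $\Gamma(e,b)$ from one of $\Gamma(d,a)$. No inaccessible cardinal is needed.
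\end{abstract}

\section{Introduction}

For a number $d\geq 1$ and a set $a$ of positive reals, let $\Gamma(d,a)$ be the graph on $\R^d$ in which two points are adjacent if their distance belongs to $a$. In ZFC, this graph is countably chromatic whenever $a$ is countable \cite{komjath}. Zapletal \cite{distance} showed, from an inaccessible cardinal, that ZF+DC is consistent with the rational distance graph being countably chromatic in dimension $d$ and not in dimension $d+1$. In \cite[Section 7]{solovayII} he derives this from an independence relation in the Solovay model. Section 8 of that paper gives a model in which all rational distance graphs are countably chromatic and all homomorphisms between Polish groups are continuous.

Two problems are left open in \cite{distance}. One is to remove the inaccessible cardinal. The other, Question 1.3 there, is to characterize the pairs $a,b$ for which $\Gamma(d,a)$ can be countably chromatic while $\Gamma(d,b)$ is not. The closest result we know of is in \cite{noetherian}: if $a$ is a sequence converging to zero, a countable coloring of $\Gamma(d,a)$ does not yield a Vitali set, and so does not yield a coloring of the rational distance graph. This paper removes the inaccessible cardinal from the separation of chromatic numbers, and answers the question in every dimension $d\geq 2$. The two dimensions are in fact allowed to differ in either direction.

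\begin{definition}
A \emph{distance family} is a sequence $\A=\langle (d_i,a_i)\colon i\in\omega\rangle$, where $d_i\geq 1$ and $a_i$ is a countable set of positive reals. For $e\geq 1$, let $I_e(\A)$ be the ideal on $(0,\infty)$ generated by the intervals $[\eps,\infty)$ for $\eps>0$ and by the dilates $\lambda a_i$ for $\lambda>0$ and $d_i\geq e$.
\end{definition}

\noindent If every $\Gamma(d_i,a_i)$ is countably chromatic and $b\in I_e(\A)$, then $\Gamma(e,b)$ is countably chromatic, provably in ZF. Indeed, suppose that $b\cap(0,\eps)\subseteq\bigcup_{l<m}\lambda_la_{i_l}$ and that $\chi_l$ colors $\Gamma(d_{i_l},a_{i_l})$. View $\R^e$ as a subspace of each $\R^{d_{i_l}}$. Color $x\in\R^e$ by the values $\chi_l(x/\lambda_l)$ together with the cell of $x$ in a grid of cubes of diameter less than $\eps$. The main theorem says that for $e\geq 2$ there are no other implications.

\begin{theorem}
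\label{main}
Let $\A$ be a distance family. Some generic extension has an inner model of ZF+DC, containing the ground model, in which the following hold.
\begin{enumerate}
\item Every graph $\Gamma(d_i,a_i)$ is countably chromatic.
\item For every $e\geq 2$ and every partition of $\R^e$ into countably many pieces, there are a piece $A$ and a set $c\in I_e(\A)$ such that $A$ contains a congruent copy of every finite subset of $\R^e$ with no distance in $c$. In particular, for every set $b$ of positive reals, $\Gamma(e,b)$ is countably chromatic if and only if $b\in I_e(\A)$.
\item Every homomorphism between Polish groups is continuous.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{criterion}
Let $d\geq 1$ and $e\geq 2$, and let $a,b$ be countable sets of positive reals. There is a model as in Theorem~\ref{main} in which $\Gamma(d,a)$ is countably chromatic and $\Gamma(e,b)$ is not, if and only if both of the following hold:
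\begin{enumerate}
\item $b$ accumulates at zero;
\item either $e>d$, or there is no $\eps>0$ such that finitely many dilates of $a$ cover $b\cap(0,\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the constant family $\A$ with value $(d,a)$, the two items say that $b\notin I_e(\A)$. This is absolute, since only the dilates $(\delta/\alpha)a$ with $\delta\in b$ and $\alpha\in a$ meet $b$.
\end{proof}

\begin{example}
\label{examples}
Each of the following is consistent with ZF+DC, relative to ZF alone.
\begin{enumerate}
\item The rational distance graph on $\R^d$ is countably chromatic, while every countable partition of $\R^{d+1}$ has a piece containing congruent copies of all finite sets of small enough diameter.
\item The rational distance graphs of all dimensions are countably chromatic, while $\Gamma(2,b)$ is not, where $b=\{p^{-1/2}\colon p\text{ prime}\}$. Here, a dilate of $\Q$ contains at most one element of $b$.
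\end{enumerate}
\end{example}

\begin{example}
For an infinite set $X\subseteq\omega$, let $a_X=\{2^{-2^n}\colon n\in X\}$. If $\lambda\neq 1$, then $a_\omega\cap\lambda a_\omega$ has at most one element. Thus for $e\geq 2$, a coloring of $\Gamma(d,a_X)$ yields one of $\Gamma(e,a_Y)$ exactly when $e\leq d$ and $Y\setminus X$ is finite.
\end{example}

\noindent The assumption $e\geq 2$ cannot be dropped. For countable $b$, the coset equivalence relation of the group generated by $b\cup\Q$ is hyperfinite \cite{gaojackson}. It therefore has an injective Borel reduction to the Vitali relation \cite{djk}. Such a reduction is a homomorphism from $\Gamma(1,b)$ to the rational distance graph on the line, and by absoluteness it exists in ZF+DC as well. So the criterion fails for $e=1$, and the characterization for that value of $e$ remains open. Note also that \cite[Theorem 1.2]{distance} colors general $\sigma$-algebraic graphs, and that its conclusion concerns all nonmeager sets. Neither of these features is claimed here.

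The overall plan of the proof is that of balanced forcing \cite{gst,solovayII}. The coloring poset is a relaxation of the neighborhood coloring poset of \cite[Example 3.4]{solovayII}, and item (3) of the theorem adapts the argument of \cite[Chapter 13]{gst} and \cite[Section 8]{solovayII}. Cohen extensions have been used in place of the Solovay model in \cite{bcswy,horowitzshelah,larsonshelah}. Larson and Shelah \cite{larsonshelah} also combine specially chosen conditions at Cohen reals with a rigidity property of Borel maps, in their case an additive one. The new ingredients are the geometric Theorem~\ref{rigidity} and the construction of conditions in Theorem~\ref{linktheorem}.

The paper is arranged as follows. Section~\ref{rigiditysection} proves the rigidity theorem and uses no forcing. Section~\ref{posetsection} defines the conditions, and Section~\ref{balancesection} proves a balance property for them. Section~\ref{linksection} builds conditions at generic points which are compatible whenever the distance of the points lies in a prescribed set. Section~\ref{consistencysection} proves Theorem~\ref{main}. Standard facts about the Cohen model are collected in the appendix, Section~\ref{appendix}.

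Set theoretic notation is that of \cite{jech}. We write $S_\delta=\{v\in\R^e\colon|v|=\delta\}$ and $Z_\delta=\{(x,y)\in\R^e\times\R^e\colon|x-y|=\delta\}$. A \emph{cap} is a nonempty relatively open subset of some $S_\delta$. A \emph{rational ball} is an open ball with rational center and radius.

\section{A rigidity theorem}
\label{rigiditysection}

Throughout this section, $e\geq 2$ and $d\geq 1$ are numbers, and $a,b$ are countable sets of positive reals. Fix a nonempty open set $U\subseteq\R^e$, a set $D\subseteq U$ comeager in $U$, and a continuous map $f\colon D\to\R^d$.

\begin{definition}
A pair $(x,y)\in U^2$ is \emph{locked} if its length $\delta=|x-y|$ belongs to $b$ and there is $\alpha\in a$ such that $|f(x')-f(y')|=\alpha$ for all $(x',y')\in D^2\cap Z_\delta$ close enough to $(x,y)$.
\end{definition}

\begin{theorem}
\label{rigidity}
Suppose that for every $\eps>0$, the points which belong to a locked pair of length less than $\eps$ are dense in $U$. Then $e\leq d$, and there is $\lambda>0$ such that $b\cap\lambda a$ accumulates at zero.
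\end{theorem}

\noindent We show that $f$ is a similarity on some ball. The passage from category to continuity to differentiability follows the general strategy of J\'arai \cite{jarai}. The last step is a local, finite order relative of the results of von Neumann and Schoenberg on screw functions \cite{screw}. The following standard facts are needed.

\begin{fact}
\label{addition}
The addition map $S_\delta\times S_{\delta'}\to\R^e$ is a submersion on the dense open set of linearly independent pairs. Hence preimages of meager sets under it are meager.
\end{fact}

\begin{fact}
\label{sobolev}
Let $B\subseteq\R^e$ be open, let $s\geq 0$, and let $H^s_{\rm loc}$ denote the local $L^2$ Sobolev space.
\begin{enumerate}
\item Let $\varphi$ be a smooth function on $S_\delta$ and let $\sigma$ be the surface measure. The Fourier transform of $\varphi\sigma$ is $O(|\xi|^{-(e-1)/2})$ \cite[Chapter VIII, \S 3]{stein}. Hence if $g$ is continuous and $H^s_{\rm loc}$ on an open set containing $B+\mathrm{supp}(\varphi)$, then $x\mapsto\int g(x+v)\varphi(v)\,d\sigma(v)$ is continuous and $H^{s+1/2}_{\rm loc}$ on $B$.
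\item The continuous functions in $H^s_{\rm loc}(B)$ are closed under products, and under reciprocals of nowhere vanishing functions \cite[Section 2.8]{bcd}.
\item If $s>n+e/2$, the continuous functions in $H^s_{\rm loc}(B)$ are of class $C^n$.
\end{enumerate}
\end{fact}

\subsection{Smoothness}

Assume the hypothesis of Theorem~\ref{rigidity}. Call a comeager set $D'\subseteq U$ \emph{saturated} if for all $x\in D'$ and $\delta\in b$, the set $\{v\in S_\delta\colon x+v\in U\setminus D'\}$ is meager in $S_\delta$. Applying the Kuratowski--Ulam theorem $\omega$ times shows that every comeager subset of $U$ contains a saturated one.

The locked pairs of length $\delta$ form a relatively open subset of $Z_\delta$. So the dense sets in the hypothesis are open. Shrink $D$, keeping the original meaning of ``locked'', so that $D$ is saturated and each $x\in D$ belongs to arbitrarily short locked pairs. For $x\in D$, let $A(x)$ be the affine hull of
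\[
\{f(y)\colon y\in D\text{ and }(x,y)\text{ is locked}\}.
\]
Saturation and the continuity of $f$ have three consequences:
\begin{itemize}
\item $f(x)\in A(x)$;
\item $A(x)$ is unchanged if $D$ is replaced by a smaller saturated comeager set containing $x$;
\item $\dim A(x)$ is lower semicontinuous on $D$, since finitely many witnesses with affinely independent images can be moved along with $x$.
\end{itemize}
A lower semicontinuous function with finite range is locally constant on a dense open set. Shrinking $D$ once more, assume that $\dim A(x)$ is locally constant on $D$.

Let $x_0\in D$ and $m=\dim A(x_0)$. Choose $y_0,\dots,y_m\in D$ such that the pairs $(x_0,y_j)$ are locked and the points $f(y_j)$ are affinely independent. Put $\alpha_j=|f(x_0)-f(y_j)|$. Choose closed balls $K_j$ centered at $f(y_j)$, so small that every tuple in $\prod_jK_j$ is affinely independent. Then choose an open ball $B\ni x_0$ and caps $C_j\ni y_j-x_0$ such that
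\begin{itemize}
\item $\dim A(x)=m$ for $x\in B\cap D$;
\item $(x,x+v)$ is locked for all $x\in B$ and $v\in C_j$;
\item if in addition $x,x+v\in D$, then $f(x+v)\in K_j$ and $|f(x+v)-f(x)|=\alpha_j$.
\end{itemize}
Call these data a \emph{frame} at $x_0$. They remain a frame if $B$ and the caps are shrunk around $x_0$ and $y_j-x_0$.

For $\bar w\in\prod_jK_j$ and $\bar t\in\R^{m+1}$, there is a unique point $u$ in the affine hull of $\bar w$ such that $|u|^2-2u\cdot w_j+t_j-\alpha_j^2$ does not depend on $j$. Indeed, these are $m$ linear equations whose matrix is a multiple of the Gram matrix of the vectors $w_j-w_0$. Write $u=\Phi(\bar w,\bar t)$. This is a rational function whose denominator, the Gram determinant, does not vanish. If $x\in B\cap D$ and $w_j\in K_j\cap A(x)$ for all $j$, then the affine hull of $\bar w$ is $A(x)$, which contains $f(x)$. For such $x$ and $\bar w$, therefore,
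\begin{equation}
\label{recover}
\text{if }|f(x)|^2-2f(x)\cdot w_j+t_j=\alpha_j^2\text{ for all }j,\text{ then }f(x)=\Phi(\bar w,\bar t).
\end{equation}
In particular, (\ref{recover}) applies to $w_j=f(x+v_j)$ and $t_j=|w_j|^2$ whenever $v_j\in C_j$ and $x+v_j\in D$ for all $j$.

\begin{claim}
Every $x_0\in D$ has a neighborhood to which $f$ extends continuously.
\end{claim}

\begin{proof}
Take a frame at $x_0$. At each of its points $y_j$ take a frame, with ball $B_j$ and caps $C_{jl}$. Shrink the first frame so that $B+C_j\subseteq B_j$. Suppose that points $x_n\in B\cap D$, for $n\geq 1$, converge to $x\in B$. It is enough to show that $f(x_n)$ converges.

By saturation and Fact~\ref{addition}, there are $v_j\in C_j$ and $v_{jl}\in C_{jl}$ such that all the points $x_n+v_j$, $x_n+v_j+v_{jl}$ and $x+v_j+v_{jl}$ lie in $D$. Each sequence $f(x_n+v_j+v_{jl})$ converges, as $f$ is continuous on $D$. By (\ref{recover}) for the frame at $y_j$, the sequence $f(x_n+v_j)$ converges, and its limit is in $K_j$. By (\ref{recover}) for the frame at $x_0$, the sequence $f(x_n)$ converges.
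\end{proof}

\noindent The local extensions agree, since $D$ is dense. From now on, $f$ is defined and continuous on an open subset of $U$ containing $D$.

\begin{claim}
\label{smooth}
For every $n$, each $x_0\in D$ has a neighborhood on which $f$ is $C^n$.
\end{claim}

\begin{proof}
By Fact~\ref{sobolev}(3), it is enough to show by induction on $n$ that $f$ is $H^{n/2}_{\rm loc}$ near each point of $D$. Continuity gives the case $n=0$. For the induction step, take a frame at $x_0$ so small that $f$ is continuous on $B$, and continuous and $H^{n/2}_{\rm loc}$ on an open set containing each $B+C_j$. Let $\varphi_j$ be a smooth probability density supported in $C_j$, and put
\[
w_j(x)=\int f(x+v)\varphi_j(v)\,d\sigma(v),\qquad t_j(x)=\int|f(x+v)|^2\varphi_j(v)\,d\sigma(v).
\]
By Fact~\ref{sobolev}, these functions are continuous and $H^{(n+1)/2}_{\rm loc}$ on $B$.

Let $x\in B\cap D$. For a dense set of $v\in C_j$, and so by continuity for all of them, $f(x+v)$ lies in $K_j\cap A(x)$ at distance $\alpha_j$ from $f(x)$. Integrating, we get $w_j(x)\in K_j\cap A(x)$ and $|f(x)|^2-2f(x)\cdot w_j(x)+t_j(x)=\alpha_j^2$. By (\ref{recover}) and continuity, $f(x)=\Phi(\bar w(x),\bar t(x))$ on all of $B$. Fact~\ref{sobolev}(2) completes the step.
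\end{proof}

\subsection{Linearity}

\begin{claim}
\label{taylor}
Let $h$ be a real $C^{2r}$ function near $0\in\R^e$ which vanishes on a cap of $S_\delta$ for arbitrarily small $\delta$. Then all derivatives of $h$ of order at most $r$ vanish at $0$.
\end{claim}

\begin{proof}
If not, let $h^*$ be the lowest nonzero homogeneous term of the Taylor expansion, of degree $j\leq r$. Choose $\delta_n\to 0$ and unit vectors $\theta_n\to\theta$ such that $h$ vanishes near $\delta_n\theta_n$ in $S_{\delta_n}$. The functions $h_n(v)=\delta_n^{-j}h(\delta_nv)$ converge to $h^*$ uniformly on bounded sets, together with their derivatives of order at most $2j$.

Given a unit vector $\theta'\perp\theta$, choose unit vectors $\theta'_n\perp\theta_n$ converging to $\theta'$. The function $t\mapsto h_n(\theta_n\cos t+\theta'_n\sin t)$ vanishes near $t=0$. So the trigonometric polynomial $h^*(\theta\cos t+\theta'\sin t)$, of degree at most $j$, has a zero of multiplicity at least $2j+1$. It is therefore identically zero. These great circles cover the unit sphere, so $h^*=0$, a contradiction.
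\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Let $r=2d+2$. By Claim~\ref{smooth}, $f$ is $C^{2r+1}$ on some ball $B\subseteq U$. On $B\times B$, put $\rho(x,y)=|f(x)-f(y)|^2$. Let $X$ be a constant vector field or an infinitesimal rotation about a point, and put $\rho_X=(X_x+X_y)\rho$, where the subscript indicates the variable acted on.

The field $X_x+X_y$ is tangent to each $Z_\delta$, and $\rho$ is constant on $Z_\delta$ near each locked pair of length $\delta$. So $\rho_X$ vanishes at every locked pair in $B\times B$. For $x\in B\cap D$, Claim~\ref{taylor} then applies to $v\mapsto\rho_X(x,x+v)$. By continuity, its conclusion holds for all $x\in B$. Differentiating in $x$, we find that
\begin{equation}
\label{flat}
\text{all derivatives of $\rho_X$ of order at most $r$ vanish on the diagonal.}
\end{equation}

Let $P,Q$ be homogeneous differential operators with constant complex coefficients, of orders between $1$ and $d+1$. Write $[P,Q]$ for the function $Pf\cdot Qf$ on $B$, with the dot product extended bilinearly to $\mathbb{C}^d$. We have $P_xQ_y\rho=-2Pf(x)\cdot Qf(y)$. Thus (\ref{flat}) for constant fields $X$ shows that $[P,Q]$ is constant on $B$.

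Fix any orthonormal coordinates, and put $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$. Pick $z\in B$ and let $X=(x_1-z_1)\partial_2-(x_2-z_2)\partial_1$. Then $\partial X=X\partial+i\partial$ and $\bar\partial X=X\bar\partial-i\bar\partial$, and $X$ vanishes at $z$. Apply $\partial_x^j\bar\partial_y^l$ to $\rho_X$ at the point $(z,z)$. By (\ref{flat}),
\[
(j-l)\,[\partial^j,\bar\partial^l](z)=0\qquad(1\leq j,l\leq d+1).
\]
So the $d+1$ vectors $\partial^jf(z)\in\mathbb{C}^d$ are pairwise orthogonal in the Hermitian product, and one of them is zero. For that $j$, the constancy of $[\partial^j,\bar\partial^j]$ gives $\partial^jf=\bar\partial^jf=0$ on $B$. Since $2\partial_1=\partial+\bar\partial$, it follows that $\partial_1^{2j-1}f=0$. On each segment parallel to the first axis, $\partial_1f$ is then a polynomial map of constant norm, and so it is constant. The coordinates were arbitrary, so $f$ is affine on $B$.

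Let $T$ be the linear part of $f$ on $B$. Consider a locked pair in $B\times B$, of length $\delta$ and with constant $\alpha\in a$. The quadratic form $|Tv|^2-(\alpha/\delta)^2|v|^2$ vanishes on a cap, hence on an open cone, hence everywhere. So $T$ is injective and $e\leq d$. Moreover, the ratio $\lambda=\delta/\alpha$ is the same for all such pairs. Their lengths lie in $b\cap\lambda a$ and are arbitrarily small.
\end{proof}

\section{A coloring poset}
\label{posetsection}

From now on, the ground model $V$ satisfies CH, and we work in its extension $V^*$ by $\omega_1$ Cohen reals. A \emph{stage} is a model $V[r]$ for a real $r\in V^*$; see Section~\ref{appendix}. In Sections~\ref{posetsection}--\ref{linksection}, fix $d\geq 1$ and a countable set $a\in V$ of positive reals.

\subsection{Subspaces}

For $u\in\R^d$, let $\hat u=(1,u,|u|^2)\in\R^{d+2}$. For $\alpha\in a$, define a symmetric bilinear form on $\R^{d+2}$ by
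\[
\beta_\alpha\big((s,u,t),(s',u',t')\big)=st'+s't-2u\cdot u'-\alpha^2ss'.
\]
Thus $\beta_\alpha(\hat u,\hat v)=|u-v|^2-\alpha^2$. Below, a subspace is a linear subspace of $\R^{d+2}$, and $\hat u$ also denotes the line it spans.

\begin{definition}
\begin{enumerate}
\item Subspaces $L,L'$ \emph{clash} if $\beta_\alpha$ vanishes on $L\times L'$ for some $\alpha\in a$.
\item A \emph{field} is a real closed subfield of $\R$ including $a$. A subspace is \emph{$F$-rational} if it is spanned by vectors with entries in the field $F$. We write $L^F$ for the least $F$-rational subspace including $L$. For a stage $M$, we write $M$ in place of the field $\R\cap M$ in this terminology.
\item A \emph{color} $k$ is a pair consisting of a rational ball $O_k\subseteq\R^d$ and a hereditarily finite set, the \emph{tag}.
\item $L$ \emph{meets} $O_k$ if $\hat u\subseteq L$ for some $u\in O_k$. It is \emph{safe for $k$} if it meets $O_k$ and clashes with no $\hat w$ for $w\in O_k$.
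\end{enumerate}
\end{definition}

\noindent Note that $L^F$ is the solution set of all linear equations with coefficients in $F$ which hold on $L$. If $F\subseteq F'$, then $L^{F'}\subseteq L^F=(L^{F'})^F$. Apart from the quantifier over $a$, clashing, meeting and safety are first order properties in the real field. By Tarski's theorem, they are absolute between the stages and $V^*$.

\begin{proposition}
\label{linear}
Let $F$ be a field.
\begin{enumerate}
\item If $L$ clashes with an $F$-rational subspace $L'$, then so does $L^F$.
\item If $L$ is safe for $k$, then so is every larger subspace, and $L$ clashes with no subspace meeting $O_k$.
\item If $u\in\R^d\setminus F^d$, then $\hat u^F$ is safe for every color $k$ such that $O_k$ contains $u$ and has small enough diameter.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the $\beta_\alpha$-orthogonal space of $L'$ is $F$-rational. Item (2) is immediate. For (3), the set $\{v\colon\hat v\subseteq\hat u^F\}$ is definable over $F$ and contains $u\notin F^d$. As $F$ is an elementary subfield of $\R$, this set contains a second point $u'$. If $\hat w$ clashes with $\hat u^F$, then $|w-u|=|w-u'|$, and so $|w-u|\geq|u-u'|/2$.
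\end{proof}

\subsection{Systems}

A condition records, for each color, the subspaces on which that color may be used.

\begin{definition}
A \emph{system} $p$ consists of a field $F_p$ and, for each color $k$, a family $E^p_k$ of $F_p$-rational subspaces, such that
\begin{enumerate}
\item[(S1)] every member of $E^p_k$ meets $O_k$;
\item[(S2)] no two members of $E^p_k$ clash;
\item[(S3)] $E^p_k$ contains every $F_p$-rational subspace which is safe for $k$ or includes a member of $E^p_k$;
\item[(S4)] for each $u\in F_p^d$ there is a color $k$ with $\hat u\in E^p_k$.
\end{enumerate}
Put $q\leq p$ if $F_p\subseteq F_q$ and, for every $k$, the $F_p$-rational members of $E^q_k$ are exactly the members of $E^p_k$. Systems $p,q$ \emph{cohere} if for every $k$,
\[
L\in E^p_k\to L^{F_q}\in E^q_k\qquad\text{and}\qquad L\in E^q_k\to L^{F_p}\in E^p_k.
\]
\end{definition}

\noindent By (S3), $q\leq p$ holds exactly when $F_p\subseteq F_q$ and the two systems cohere. The union of a descending sequence of systems is a system below all of them. A system is coded by the traces of its subspaces on $F_p^{d+2}$, so it makes sense to say that it belongs to a stage $M$. If in addition $F_p=\R\cap M$, call $p$ \emph{full over $M$}.

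\begin{proposition}
\label{amalgamation}
Let $p_i$, for $i<n$, be pairwise coherent systems in a stage $M$, where $n=0$ is allowed. They have a common lower bound which is full over $M$.
\end{proposition}

\begin{proof}
Work in $M$, and write $F_i=F_{p_i}$. By CH, $\R$ is the union of an increasing chain $\langle R_\eta\colon\eta<\omega_1\rangle$ of countable fields. The \emph{level} of $u\in\R^d$ is the least $\eta$ with $u\in R_\eta^d$. To each point $u\notin\bigcup_iF_i^d$, of level $\eta$, assign a color $\chi(u)$ whose ball contains $u$, so that
\begin{itemize}
\item distinct points of the same level have distinct tags;
\item each $\hat u^{F_i}$ is safe for $\chi(u)$;
\item if $\eta>0$, then $\hat u^R$ is safe for $\chi(u)$, where $R=\bigcup_{\xi<\eta}R_\xi$.
\end{itemize}
Proposition~\ref{linear}(3) makes this possible. Adjacent points $u,v$ receive different colors. This is clear if their levels are equal. If $v$ has the lower level, then $\hat u^R$ clashes with $\hat v$ by Proposition~\ref{linear}(1), so $v\notin O_{\chi(u)}$.

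Let $E^q_k$ consist of the subspaces which are safe for $k$, or include a member of some $E^{p_i}_k$, or include some $\hat u$ with $\chi(u)=k$. Then (S1), (S3) and (S4) hold. In each of the three cases, $L\in E^q_k$ implies $L^{F_i}\in E^{p_i}_k$ for all $i$: use coherence in the second case and safety in the other two. Also $E^{p_i}_k\subseteq E^q_k$. So $q\leq p_i$ will follow once (S2) is checked.

Suppose that $L,L'\in E^q_k$ clash. Neither of them is safe for $k$. If $L$ includes some $L_0\in E^{p_i}_k$, then $L_0$ clashes with $(L')^{F_i}\in E^{p_i}_k$, which is impossible. The same applies to $L'$. So both fall under the third case, and $\chi$ gives the color $k$ to two adjacent points, a contradiction.
\end{proof}

\section{Balance}
\label{balancesection}

Generic always means Cohen-generic. The first proposition is the familiar linear disjointness of mutually generic extensions.

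\begin{proposition}
\label{disjoint}
Let $M\subseteq N$ be stages, and let $h$ be a point of a Polish space in $M$ which is generic over $N$.
\begin{enumerate}
\item If $L$ is $N$-rational, then $L^{M[h]}=L^M$.
\item If $L$ is $M[h]$-rational, then $L^N=L^M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi\in M[h]$ and $\ell\in N$ be vectors in $\R^{d+2}$ with $\phi\cdot\ell=0$. Write $\phi=g(h)$, where $g$ is a continuous function on a dense $G_\delta$ set $Y$, both coded in $M$. The set $\{h'\in Y\colon g(h')\cdot\ell=0\}$ is closed in $Y$, is coded in $N$, and contains $h$. So it includes $O\cap Y$ for some basic open set $O\ni h$. Let $\Lambda$ be the span of $g[O\cap Y\cap M]$. It is $M$-rational and orthogonal to $\ell$. It contains $\phi$, since $Y\cap M$ is dense in $Y$. Hence the $M$-rational hulls of $\phi$ and $\ell$ are orthogonal.

For (1), apply this to the vectors $\ell$ of a basis of $L$ in $N$. It shows that every linear equation $\phi\in M[h]$ which holds on $L$ also holds on $L^M$. For (2), exchange the roles of $\phi$ and $\ell$.
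\end{proof}

\begin{proposition}
\label{balance}
Let $M_0,M_1\subseteq N$ be stages. Let $p_0,p_1$ be coherent systems, full over $M_0,M_1$ respectively. Let $h_0,h_1$ be points of Polish spaces in $M_0,M_1$ respectively, mutually generic over $N$. If $s_i\in M_i[h_i]$ is a system with $s_i\leq p_i$ for $i=0,1$, then $s_0$ and $s_1$ cohere.
\end{proposition}

\begin{proof}
Let $L\in E^{s_1}_k$. Proposition~\ref{disjoint}(1), for the stages $M_0\subseteq N[h_1]$, gives $L^{M_0[h_0]}=L^{M_0}$. The field of $s_0$ lies between the reals of $M_0$ and those of $M_0[h_0]$, so $L^{F_{s_0}}=L^{M_0}$. Proposition~\ref{disjoint}(2), for the stages $M_1\subseteq N$, gives $L^N=L^{M_1}$. Therefore
\[
L^{F_{s_0}}=L^{M_0}=(L^N)^{M_0}=(L^{M_1})^{M_0}.
\]
Now $L^{M_1}\in E^{p_1}_k$, because $s_1\leq p_1$. By the coherence of $p_0$ and $p_1$, the displayed subspace belongs to $E^{p_0}_k\subseteq E^{s_0}_k$. The other direction is symmetric.
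\end{proof}

\section{Conditions at linked points}
\label{linksection}

Fix a stage $M$, a number $e\geq 2$, and a set $b\in M$ of positive reals, countable in $M$. Assume that $b$ is \emph{thin} for $(d,a)$: either $e>d$, or no set $b\cap\lambda a$ accumulates at zero.

\begin{definition}
Points $x,y\in\R^e$ are \emph{linked} if $\delta=|x-y|$ belongs to $b$ and $(x,y)\in Z_\delta$ is generic over $M$.
\end{definition}

\noindent This relation is symmetric. It holds exactly when $x$ is generic over $M$ and $y-x$ is generic over $M[x]$ in $S_\delta$ for some $\delta\in b$. Two observations will be used repeatedly.
\begin{enumerate}
\item[(L1)] If a statement with parameters in $M[x]$ holds of some $y$ linked to $x$, then it is forced over $M[x]$ by a cap. So the existence of such a $y$ is expressible in $M[x]$, and $y$ can be chosen with $y-x$ generic over any given stage including $M[x]$.
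\item[(L2)] If $y,z$ are linked to $x$ and $z-x$ is generic over $M[x,y]$, then $y,z$ are mutually generic over $M$. Indeed, $z-y=(z-x)+(x-y)$ is generic in $\R^e$ over $M[y]$, by Fact~\ref{addition}.
\end{enumerate}

\begin{theorem}
\label{linktheorem}
Let $p$ be a system full over $M$. To each point $x\in\R^e$ generic over $M$ one can assign a system $p_x\leq p$, full over $M[x]$, so that $p_x$ and $p_y$ cohere whenever $x$ and $y$ are linked. The system $p_x$ is defined in $M[x]$ from $x$ and fixed parameters in $M$, by a single formula.
\end{theorem}

\noindent We first color the new points of $M[x]$ and then supply the subspaces. The following claim is the only place where thinness is used.

\begin{claim}
\label{self}
Let $f\colon\R^e\to\R^d$ be a Borel function coded in $M$, and let $x$ be generic over $M$. There is a rational ball $B\ni x$ such that $|f(x)-f(y)|\notin a$ for all $y\in B$ linked to $x$.
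\end{claim}

\begin{proof}
If this fails for $x$, then by Fact~\ref{model}(3) it fails for all generic points of some ball $U$. In $M$, choose a dense $G_\delta$ set $D\subseteq U$ on which $f$ is continuous.

Each nonempty open subset of $U$ contains a generic point $x'$. There are points $y'\in U$ linked to $x'$, arbitrarily close to it, with $|f(x')-f(y')|\in a$. Fix one, and write $\alpha$ for this value and $\delta=|x'-y'|$. By genericity, the equation $|f(x'')-f(y'')|=\alpha$ holds on a comeager subset of a basic neighborhood of $(x',y')$ in $Z_\delta\cap U^2$. By continuity, it holds at all points of that neighborhood in $D^2$. So the neighborhood consists of locked pairs. Thus the hypothesis of Theorem~\ref{rigidity} holds in $M$, and its conclusion contradicts the thinness of $b$.
\end{proof}

\begin{claim}
\label{chi}
For $x$ generic over $M$ there are maps $\chi_x$ from $\R^d\cap(M[x]\setminus M)$ to the colors, uniformly definable in $M[x]$, such that
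\begin{enumerate}
\item if $\chi_x(u)=k$, then $u\in O_k$ and $\hat u^M$ is safe for $k$;
\item if $y$ is equal or linked to $x$ and $\chi_x(u)=\chi_y(v)$, then $|u-v|\notin a$.
\end{enumerate}
\end{claim}

\begin{proof}
In $M$, use CH to fix an increasing chain $\langle N_\eta\colon\eta<\omega_1\rangle$ of countable elementary submodels of $H(\omega_2)$, which contain $a$ and $b$ and together contain all reals. For each $\eta$, fix an enumeration $\langle f^\eta_n\colon n\in\omega\rangle$ of the Borel functions from $\R^e$ to $\R^d$ coded in $N_\eta$.

Let $u\in\R^d\cap(M[x]\setminus M)$. Its \emph{level} in $M[x]$ is the least $\eta$ with $u\in N_\eta[x]$. Let $n$ be least with $u=f^\eta_n(x)$. Let $B$ be the first rational ball which works for $f^\eta_n$ and $x$ in Claim~\ref{self}. If $\eta>0$, put $R=\bigcup_{\xi<\eta}(\R\cap N_\xi[x])$; this is a field and $u\notin R^d$. Let $\chi_x(u)$ be the first color with tag $(n,B)$ whose ball contains $u$, for which $\hat u^M$ is safe, and for which $\hat u^R$ is safe if $\eta>0$. Such a color exists by Proposition~\ref{linear}(3). By (L1), this is a definition in $M[x]$. Item (1) is clear.

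For (2), suppose that $\chi_x(u)=\chi_y(v)=k$ and $|u-v|=\alpha\in a$. Let $\eta$ be the level of $u$ in $M[x]$ and $\xi$ the level of $v$ in $M[y]$. By symmetry, assume that $\xi\leq\eta$.

\noindent\textbf{Case 1.} $\xi=\eta$. Let $(n,B)$ be the tag of $k$. Then $u=f^\eta_n(x)$, $v=f^\eta_n(y)$, and $x,y\in B$. If $x=y$, then $u=v$, which is absurd. If $x,y$ are linked, the choice of $B$ is contradicted.

\noindent\textbf{Case 2.} $\xi<\eta$. It is enough to find an $R$-rational subspace $\Lambda\supseteq\hat v$ which clashes with $\hat u$. Then $\hat u^R$ clashes with $\Lambda$, and so with $\hat v$. Since $v\in O_k$, this contradicts the safety of $\hat u^R$.

If $y=x$, take $\Lambda=\hat v$. Otherwise, write $v=g(y)$ with $g\in N_\xi$ Borel. The point $y-x$ is generic over $M[x]$. So it lies in a basic cap $C\in N_\xi$ such that $|u-g(x+w)|=\alpha$ for comeager many $w\in C$. In $M[x]$, let $\Lambda$ be the least subspace which contains $\widehat{g(x+w)}$ for comeager many $w\in C$. It exists because the subspaces with this property are closed under finite intersections. By minimality, $\Lambda$ is $\beta_\alpha$-orthogonal to $\hat u$. By genericity, $\hat v\subseteq\Lambda$. Finally, $\Lambda$ is definable from $g$, $C$ and $x$, so it has a basis in $N_\xi[x]$ by Fact~\ref{generic}(3). Thus it is $R$-rational.
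\end{proof}

\begin{proof}[Proof of Theorem~\ref{linktheorem}]
The field of $p_x$ is $\R\cap M[x]$. Its $k$-th family $E^x_k$ consists of the $M[x]$-rational subspaces $L$ which satisfy one of the following:
\begin{enumerate}
\item[(i)] $L$ is safe for $k$;
\item[(ii)] $L$ includes a member of $E^p_k$;
\item[(iii)] $\hat u\subseteq L$ for some $u$ with $\chi_x(u)=k$;
\item[(iv)] $\hat u\subseteq L$ for some $u$ with $\chi_z(u)=k$, where $z$ is linked to $x$.
\end{enumerate}
By (L1), this is a definition in $M[x]$. Properties (S1), (S3) and (S4) are immediate. Moreover, $L\in E^x_k$ implies $L^M\in E^p_k$. In case (ii) this follows from (S3) for $p$, and in the other cases $L^M$ is safe for $k$. Also $E^p_k\subseteq E^x_k$. So $p_x\leq p$ will follow once (S2) is checked.

Suppose that $L,L'\in E^x_k$ clash. Neither satisfies (i). If $L$ includes $L_0\in E^p_k$, then $L_0$ clashes with $(L')^M\in E^p_k$, which is impossible. The same applies to $L'$, so neither satisfies (ii). Thus $\hat u\subseteq L$ and $\hat v\subseteq L'$, where $\chi_y(u)=\chi_z(v)=k$ and each of $y,z$ is equal or linked to $x$. If $y=x$ or $z=x$, this contradicts Claim~\ref{chi}(2).

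Otherwise, use (L1) to choose the witnesses $z,v$ for $L'$ so that $z-x$ is generic over $M[x,y]$. By (L2), $y$ and $z$ are mutually generic over $M$, so $\hat u^{M[z]}=\hat u^M$ by Proposition~\ref{disjoint}. As $\hat u$ clashes with the $M[z]$-rational line $\hat v$, so does $\hat u^M$. But $\hat u^M$ is safe for $k$ and $v\in O_k$, a contradiction. This proves (S2).

Now let $x,y$ be linked and $L\in E^x_k$. We must show that $L^{M[y]}\in E^y_k$. Conditions (i) and (ii) pass to larger subspaces. If $L$ satisfies (iii), then $L^{M[y]}$ satisfies (iv) for $y$, since $x$ is linked to $y$. If $L$ satisfies (iv), choose the witnesses $z,u$ with $z-x$ generic over $M[x,y]$. As before, $\hat u^{M[y]}=\hat u^M$. This subspace is safe for $k$ and is included in $L^{M[y]}$, so $L^{M[y]}$ satisfies (i). By symmetry, $p_x$ and $p_y$ cohere.
\end{proof}

\section{Consistency results}
\label{consistencysection}

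This section proves Theorem~\ref{main}. After a preliminary collapse, assume that $V$ contains $\A$ and satisfies CH. Let $W\subseteq V^*$ be the model of ZF+DC described in Section~\ref{appendix}.

Let $P$ be the set of sequences $p=\langle p(i)\colon i\in\omega\rangle$ in which $p(i)$ is a system for $(d_i,a_i)$ belonging to some stage. Order, coherence and fullness are understood coordinatewise. By Fact~\ref{model}(2), each condition belongs to a stage, and the coordinatewise union of a descending sequence of conditions is a condition. So $P$ is a $\sigma$-closed poset in $W$. The required model is the $P$-extension of $W$. It satisfies ZF+DC and has the same reals as $W$.

Applied in each coordinate, Proposition~\ref{amalgamation} shows that finitely many pairwise coherent conditions in a stage $M$ have a common lower bound which is full over $M$.

\subsection{The colorings}

Fix $i\in\omega$ and $u\in\R^{d_i}$. By density and (S4), there are a color $k$ and a condition $p$ in the generic filter with $\hat u\in E^{p(i)}_k$. Assign to $u$ the first such color, in a fixed enumeration of the colors in type $\omega$. Any two conditions in the filter have a common lower bound. So by (S2), adjacent points receive different colors. This proves Theorem~\ref{main}(1).

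\subsection{Partitions}

Suppose that in the $P$-extension, a function $\chi\colon\R^e\to\omega$ is a counterexample to the first sentence of Theorem~\ref{main}(2). Let $\langle n_j\colon j\in\omega\rangle$ list each natural number infinitely often. Use DC to choose finite sets $X_j\subset\R^e$ such that
\begin{itemize}
\item $\chi^{-1}\{n_j\}$ contains no congruent copy of $X_j$;
\item all distances in $X_j$ are less than $2^{-j}$;
\item each dilate $\lambda a_i$ with $d_i\geq e$ contains a distance of $X_j$ for only finitely many $j$.
\end{itemize}
To get the last item, note that the dilates of this kind which contain a given $\delta$ have the form $(\delta/\alpha)a_i$ with $\alpha\in a_i$. So they come with a canonical enumeration. When choosing $X_j$, avoid $[2^{-j},\infty)$ and the first $j$ such dilates through each distance of each earlier $X_l$. The set to be avoided is in $I_e(\A)$, so the choice is possible.

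Let $b$ be the set of all distances occurring in the sets $X_j$. It is thin for every $(d_i,a_i)$. The sequence $\langle X_j,n_j\colon j\in\omega\rangle$ is coded by a real, so it belongs to $W$.

Return to $V^*$. There are a name $\tau\in W$ and a condition $p$ forcing that $\tau$ maps $\R^e$ to $\omega$, and that for each $j$ the set $\tau^{-1}\{n_j\}$ contains no congruent copy of $X_j$. Let $M$ be a stage containing $p$, the sequence, and the parameters defining $\tau$. Strengthen $p$ so that it is full over $M$. Theorem~\ref{linktheorem}, applied in each coordinate, gives conditions $p_x\leq p$ for all $x\in\R^e$ generic over $M$.

Take one such $x$, a condition $s\leq p_x$, and a number $n$ such that $s\Vdash\tau(\check x)=\check n$. By Fact~\ref{model}(1), $s\in M[x,h]$ for some $h\in 2^\omega$ generic over $M[x]$. Write $s=\dot s/(x,h)$ for a name $\dot s\in M$. By Fact~\ref{model}(3), there are a rational ball $U$ and a basic open set $T\subseteq 2^\omega$ with the following property. For each $(x',h')\in U\times T$ generic over $M$, the object $\dot s/(x',h')$ is a condition below $p_{x'}$ which forces $\tau(\check x')=\check n$.

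Choose $j$ such that $n_j=n$ and $2^{-j}$ is less than the radius of $U$. The isometries $g$ of $\R^e$ with $g[X_j]\subseteq U$ form a nonempty open subset of the isometry group. Pick one which is generic over $M$. The isometry group acts transitively on $\R^e$ and on each $Z_\delta$, and its orbit maps are open. So the points $gz$ for $z\in X_j$ are generic over $M$ and pairwise linked. Hence the conditions $p_{gz}$ pairwise cohere.

Choose points $h_z\in T$, for $z\in X_j$, mutually generic over $M[g]$. By Proposition~\ref{balance} with $N=M[g]$, the conditions $\dot s/(gz,h_z)$ pairwise cohere. Their common lower bound is below $p$ and forces $g[X_j]\subseteq\tau^{-1}\{n_j\}$. This is a contradiction.

For the second sentence of Theorem~\ref{main}(2), apply the first one to a countable coloring of $\Gamma(e,b)$. The piece $A$ realizes every distance outside $c$, so $b\subseteq c\in I_e(\A)$. The converse was proved in the introduction.

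\subsection{Homomorphisms}

Every Polish group in the extension is isomorphic to one coded by a real. So let $G,H$ be Polish groups in $W$, and let $p$ force that $\pi\colon G\to H$ is a homomorphism. Let $B$ be a basic open neighborhood of $1\in H$. It is enough to find a condition below $p$ forcing that $\pi^{-1}B$ is a neighborhood of $1$. Let $M$ be a stage containing the parameters defining all these objects, and strengthen $p$ to be full over $M$.

Take $x\in G$ generic over $M$. There are a condition $s\leq p$ and a basic open set $C\subseteq H$ such that $CC^{-1}CC^{-1}\subseteq B$ and $s\Vdash\pi(\check x)\in C$. As above, find a name $\dot s\in M$ and nonempty basic open sets $U\subseteq G$ and $T\subseteq 2^\omega$ such that for each $(x',h')\in U\times T$ generic over $M$, the condition $\dot s/(x',h')$ is below $p$ and forces $\pi(\check x')\in C$. We show that $p$ forces $\pi$ to map the open neighborhood $UU^{-1}UU^{-1}$ of $1$ into $B$.

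Let $g\in UU^{-1}UU^{-1}$ and $q\leq p$. Strengthen $q$ to be full over a stage $N\supseteq M$ containing $g$. The closed set
\[
Y=\{\bar x\in G^4\colon x_0x_1^{-1}x_2x_3^{-1}=g\}
\]
meets $U^4$. Choose $\bar x\in Y\cap U^4$ generic in $Y$ over $N$. The projection of $Y$ to any three coordinates is a homeomorphism onto $G^3$, so the points $x_i$ are pairwise mutually generic over $N$. Choose $h_0,\dots,h_3\in T$ mutually generic over $N[\bar x]$, and put $t_i=\dot s/(x_i,h_i)$.

Proposition~\ref{balance}, with $M_0=M_1=M$ and $p_0=p_1=p$, shows that the conditions $t_i$ pairwise cohere. With $M_0=M$, $M_1=N$, $p_0=p$ and $p_1=s_1=q$, it shows that each $t_i$ coheres with $q$. A common lower bound of these five conditions forces $\pi(\check g)\in CC^{-1}CC^{-1}\subseteq B$. This proves item (3) and completes the proof of Theorem~\ref{main}.

\section{Appendix: the Cohen model}
\label{appendix}

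Let $V$ satisfy ZFC+CH, and let $V^*$ be its extension by the finite support product of $\omega_1$ Cohen posets. The stages are the models $V[r]$ for reals $r\in V^*$. Let $W$ be the class of sets hereditarily definable in $V^*$ from reals and elements of $V$. Definitions and statements may use $V$ as a predicate. A point of a Polish space coded in a stage $M$ is \emph{generic} over $M$ if it lies in no meager Borel set coded in $M$.

\begin{fact}
\label{model}
Let $M$ be a stage, and let $Y$ be a Polish space coded in $M$.
\begin{enumerate}
\item $M$ satisfies ZFC+CH, and $V^*$ is an extension of $M$ by $\omega_1$ Cohen reals. Every nonempty open subset of $Y$ contains a point $y$ generic over $M$, and $M[y]$ is a stage. Every element of any stage belongs to $M[h]$ for some $h\in 2^\omega$ generic over $M$.
\item Every countable sequence of elements of stages belongs to a stage.
\item Suppose that $y\in Y$ is generic over $M$ and satisfies in $V^*$ a statement with parameters in $M$. Then the statement holds for all points generic over $M$ in some basic neighborhood of $y$.
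\item $W$ includes every stage and satisfies ZF+DC. Forcing over $W$ with a $\sigma$-closed poset preserves DC and adds no reals.
\end{enumerate}
\end{fact}

\noindent These facts are standard. Each real lies in a countable initial segment of the product, and quotients of countable posets are countable; this gives (1). The countable chain condition gives (2). Item (3) follows from (1) and the weak homogeneity of the product. The proof of DC in $W$ is the same as for the Solovay model \cite[Chapter 26]{jech}, and for the last sentence of (4) see \cite{karagila}.

\begin{fact}
\label{generic}
Let $M$ be a stage, and let $y$ be a point of a Polish space $Y$ in $M$ which is generic over $M$.
\begin{enumerate}
\item Suppose that $\pi$ is a continuous map in $M$ from $Y$ to a Polish space, and preimages of meager sets are meager, as is the case for open maps. Then $\pi(y)$ is generic over $M$. A pair $(y,z)$ is generic over $M$ exactly when $z$ is generic over $M[y]$.
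\item Every Borel set coded in $M$ which contains $y$ is comeager in a neighborhood of $y$. Every point of $\R^n$ in $M[y]$ is the value at $y$ of a Borel function coded in $M$, which is continuous on a dense $G_\delta$ set.
\item Let $N\in M$ be an elementary submodel of $H(\omega_2)^M$, countable in $M$, with $Y\in N$. Then $N[y]$ is an elementary submodel of $H(\omega_2)^{M[y]}$. Its points of $\R^n$ are the values at $y$ of the Borel functions coded in $N$.
\end{enumerate}
\end{fact}

\begin{thebibliography}{99}

\bibitem{bcd} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{bcswy} J.~Brendle, F.~Castiblanco, R.~Schindler, L.~Wu and L.~Yu. A model with everything except for a well-ordering of the reals. Preprint, 2018.

\bibitem{djk} R.~Dougherty, S.~Jackson and A.~S.~Kechris. The structure of hyperfinite Borel equivalence relations. \emph{Trans. Amer. Math. Soc.} 341 (1994), 193--225.

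\bibitem{gaojackson} S.~Gao and S.~Jackson. Countable abelian group actions and hyperfinite equivalence relations. \emph{Invent. Math.} 201 (2015), 309--383.

\bibitem{horowitzshelah} H.~Horowitz and S.~Shelah. Transcendence bases, well-orderings of the reals and the axiom of choice. \emph{Proc. Amer. Math. Soc.} 149 (2021), 851--858.

\bibitem{jarai} A.~J\'arai. \emph{Regularity Properties of Functional Equations in Several Variables}. Springer, 2005.

\bibitem{jech} T.~Jech. \emph{Set Theory}. Third millennium edition, Springer, 2003.

\bibitem{karagila} A.~Karagila. Preserving dependent choice. \emph{Bull. Pol. Acad. Sci. Math.} 67 (2019), 19--29.

\bibitem{komjath} P.~Komj\'ath. A decomposition theorem for $\R^n$. \emph{Proc. Amer. Math. Soc.} 120 (1994), 921--927.

\bibitem{larsonshelah} P.~Larson and S.~Shelah. Discontinuous homomorphisms without Hamel bases. arXiv:2606.08384.

\bibitem{gst} P.~Larson and J.~Zapletal. \emph{Geometric Set Theory}. Mathematical Surveys and Monographs 248, American Mathematical Society, 2020.

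\bibitem{screw} J.~von Neumann and I.~J.~Schoenberg. Fourier integrals and metric geometry. \emph{Trans. Amer. Math. Soc.} 50 (1941), 226--251.

\bibitem{stein} E.~M.~Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{noetherian} J.~Zapletal. Coloring closed Noetherian graphs. arXiv:2203.02316.

\bibitem{distance} J.~Zapletal. Coloring the distance graphs. arXiv:2201.00275.

\bibitem{solovayII} J.~Zapletal. Independence relations in the Solovay model II. arXiv:2606.27011.

\end{thebibliography}

\end{document}
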